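\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\title[Boundary continuity and the amount of stickiness]{A necessary and sufficient condition for the boundary continuity of nonlocal minimal surfaces, and the amount of stickiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

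\begin{abstract}
Nonlocal minimal surfaces in a cylinder may jump at the boundary. Dipierro, Savin, and Valdinoci proved that they do not jump at outward singularities which are at least as sharp as $|x'|^{1+s}$, and that they can jump at points with an interior touching set of class $C^{1,\alpha}$, $\alpha>s$.

We characterize the points of continuity in every Lipschitz domain: they are the points at which a variational nonlocal mean curvature of the domain is infinite. The largest possible jump is comparable to the power $-1/s$ of this curvature. For convex domains the same holds with the usual nonlocal mean curvature, which gives a quantitative form to a conjecture of Borthagaray, Li, and Nochetto. Without convexity, the usual curvature does not decide the question.

At points of continuity with a tangent plane we also find the exact rate at which nonnegative data vanishing near the point are attained. The rate does not depend on the datum.
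\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
Nonlocal minimal surfaces were introduced in~\cite{CRS}. It was discovered in~\cite{DSV17} that they can stick to the boundary of the domain, so that a nonlocal minimal graph need not attain its datum continuously. In the plane this behavior is generic~\cite{DSV20}. For smooth domains, the regularity of the trace at points of stickiness was recently obtained in~\cite{DSV26}.

On the basis of numerical experiments, Borthagaray, Li, and Nochetto~\cite{BLN} conjectured that the amount of stickiness is related to the nonlocal mean curvature of the domain. The closest result to ours is due to Dipierro, Savin, and Valdinoci~\cite{DSV23}. They proved continuity at the origin if the domain is locally $\{x_n>\varphi(x')\}$, with $\varphi(0)=0$ and $\varphi(x')\ge c|x'|^{\beta}$ for some $\beta\le1+s$. They also constructed discontinuous examples, with small data, if the domain has an interior touching set of class $C^{1,\alpha}$ with $\alpha>s$.

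These two conditions are not complementary, and the results give neither a modulus of continuity nor the size of the jump. Our aim is to find a condition which is both necessary and sufficient, together with the corresponding sharp estimates.

\subsection{Main results}
Throughout, $n\ge2$, $s\in(0,1)$, $\omega\subset\R^n$ is a bounded open set with $0\in\partial\omega$, and $\Omega:=\omega\times\R$. No regularity of $\omega$ is assumed unless stated. Points of $\R^{n+1}$ are written $X=(x,t)=(x',x_n,t)$. Balls are denoted by $B_r(p)$, or by $\BB_r(P)$ when we wish to stress that they lie in $\R^{n+1}$, and the center is omitted if it is the origin. All sets are measurable, and inclusions involving minimizers hold up to null sets. Constants $C$, $c$ are positive and depend only on $n$ and $s$, unless otherwise specified.

In $\R^N$, with $N\in\{n,n+1\}$, we let $K(z):=|z|^{-N-s}$ and
$$ L(A,B):=\iint_{A\times B}K(x-y)\,dx\,dy,\qquad
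\Hs_U(p):=\mathrm{p.v.}\int_{\R^N}(\chi_{U^c}-\chi_U)(y)\,K(p-y)\,dy.$$
The latter is the $s$-mean curvature. It is well defined in $(-\infty,+\infty]$ if $p$ lies on the boundary of a ball disjoint from $U$. The $s$-perimeter of $U$ in $O$ is
$$\Per_s(U,O):=L(U\cap O,U^c)+L(U\setminus O,O\setminus U).$$
As in~\cite{DSV23}, a set $E\subseteq\R^{n+1}$ is \emph{$s$-minimal in $\Omega$} if, for each bounded open $O\subseteq\Omega$, the quantity $\Per_s(E,O)$ is finite and least among the sets which agree with $E$ outside $O$. We say that $E$ has \emph{datum} $\psi$ if $\psi:\R^n\to\R$ is locally bounded and $E\setminus\Omega=\{t<\psi(x)\}\setminus\Omega$.

We measure the oscillation of $E$ by
\begin{align*}
M_E(r)&:=\inf\{h:\ |E\cap(B_r\times(h,+\infty))|=0\},\\
m_E(r)&:=\sup\{h:\ |(B_r\times(-\infty,h))\setminus E|=0\}.
\end{align*}
If $E$ is the subgraph of a function (see~\cite{CL} for this setting), these are its essential supremum and infimum in $B_r$. If $\psi$ is continuous at the origin, the \emph{jump} of $E$ is
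$$J(E):=\lim_{r\searrow0}\max\{M_E(r)-\psi(0),\ \psi(0)-m_E(r)\}.$$
We call the origin \emph{regular} if $J(E)=0$ for all $s$-minimal sets whose datum is continuous at the origin. The \emph{amount of stickiness} $J_\ell(\omega)$ is the supremum of $J(E)$ over the $s$-minimal sets with $\ell$-Lipschitz datum.

The relevant notion of curvature is a nonlocal version of the variational mean curvature of Barozzi, Gonzalez, and Tamanini~\cite{BGT,Bar}.

\begin{definition}
For $\lambda>0$, let $\omega_\lambda$ be a minimizer of $L(S,S^c)-\lambda|S|$ among all $S\subseteq\omega$. We set
$$\kappa(r):=\inf\{\lambda>0:\ |\omega_\lambda\cap B_r|>0\},\qquad \kappa_0:=\lim_{r\searrow0}\kappa(r)\in(0,+\infty].$$
\end{definition}

We check in Section~\ref{S2} that $\kappa(r)$ is positive, finite, and independent of the choice of the minimizers. It is nonincreasing in $r$, and it involves neither the vertical variable nor the datum. Our first result is valid in every open set.

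\begin{theorem}[Boundary oscillation estimate]\label{T:osc}
There exists $C=C(n,s)$ with the following property. Let $E$ be $s$-minimal in $\Omega$ with datum $\psi$, let $r>0$, and let $h:=C\big(r+\kappa(r)^{-1/s}\big)$. Then
$$ M_E(r)\le\sup_{B_h}\psi+h\qquad\text{and}\qquad m_E(r)\ge\inf_{B_h}\psi-h.$$
\end{theorem}

This estimate has a converse. Both density assumptions in the next statement hold at every boundary point of a Lipschitz domain.

\begin{theorem}[Characterization of the regular points]\label{T:iff}
Suppose that $\limsup_{\rho\searrow0}\rho^{-n}|B_\rho\setminus\omega|>0$. Then the origin is regular if and only if $\kappa_0=+\infty$. If $\kappa_0<+\infty$, a jump is produced by a datum in $C^\infty_0(\R^n)$ which vanishes near the origin.

Moreover, if $|B_\rho\setminus\omega|\ge\theta\rho^n$ for some $\theta>0$ and all $\rho>0$, then there exist $c,\ell_0>0$, depending only on $n$, $s$, $\theta$, such that
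\begin{equation}\label{E:two}
c\,\kappa_0^{-1/s}\le J_\ell(\omega)\le C(1+\ell)\,\kappa_0^{-1/s}\qquad\text{for all }\ell\ge\ell_0.
\end{equation}
\end{theorem}

For convex domains the criterion is explicit, and the relation predicted in~\cite{BLN} turns out to be a power law. We use the notation
$$ d(r):=\sup\{y_n:\ y\notin\omega,\ |y|\le r\}\in[0,r],\qquad \mathcal D:=\int_0^{+\infty}\frac{d(r)}{r^{2+s}}\,dr.$$
The integral always converges at infinity, so $\mathcal D<+\infty$ is an interior Dini condition at the origin.

\begin{theorem}[The amount of stickiness in convex domains]\label{T:convex}
Let $\omega\subseteq\{x_n>0\}$ be convex. Then
\begin{equation}\label{E:chain}
\Hs_\omega(0)\le\kappa_0\le C\mathcal D\le C'\,\Hs_\omega(0).
\end{equation}
In particular, the origin is regular if and only if $\Hs_\omega(0)=+\infty$. Furthermore, for every $\ell>0$ there exists $c=c(n,s,\ell)>0$ such that
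$$ c\,\Hs_\omega(0)^{-1/s}\le J_\ell(\omega)\le C(1+\ell)\,\Hs_\omega(0)^{-1/s}.$$
\end{theorem}

None of these constants depends on $\omega$. As an example, for a convex domain given near the origin by $x_n>|x'|^{1+s}\big|\log|x'|\big|^{-p}$, the origin is regular exactly when $p\le1$.

The first inequality in~\eqref{E:chain} only requires an exterior ball at the origin. In general, however, $\kappa_0$ cannot be replaced by $\Hs_\omega(0)$ in Theorem~\ref{T:iff}.

\begin{theorem}[A regular point of finite curvature]\label{T:ex}
There exists a bounded Lipschitz domain $\omega\subseteq\{x_2>0\}\subset\R^2$, with $0\in\partial\omega$, such that $\Hs_\omega(0)$ is finite and the origin is regular.
\end{theorem}

We say that $\omega$ is \emph{flat at the origin} if for each $\eta>0$ there is $r>0$ such that
$$\{x_n>\eta|x|\}\cap B_r\subseteq\omega\cap B_r\subseteq\{x_n>-\eta|x|\}.$$
At such points the worst behavior is exhibited by every nontrivial nonnegative datum, however small.

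\begin{theorem}[Small data and the exact modulus of continuity]\label{T:flat}
Let $E$ be $s$-minimal in $\Omega$, with a datum $\psi\ge0$ which is positive on a subset of $\R^n\setminus\omega$ of positive measure.
\begin{enumerate}
\item[(i)] If $\omega$ is flat at the origin and $\kappa_0<+\infty$, then $\lim_{r\searrow0}M_E(r)>0$. The same holds for every $\omega$ with $\mathcal D<+\infty$.
\item[(ii)] If $\omega$ is flat at the origin, $\kappa_0=+\infty$, and $\psi=0$ near the origin, then
$$\lim_{r\searrow0}\kappa(r)\,M_E(r)^s=\gamma:=\int_{\{y\in\R^n:\ y_n>1\}}\frac{dy}{|y|^{n+s}}.$$
\end{enumerate}
\end{theorem}

Part (i) weakens the $C^{1,\alpha}$ condition of~\cite[Theorem~1.5]{DSV23} to a Dini condition, which is optimal by Theorem~\ref{T:convex}. Part (ii) leads to the sharp form of~\cite[Theorem~1.3]{DSV23}. (Exponents $\beta<1$ are covered by $\beta=1$.)

\begin{corollary}[Outward singularities of power type]\label{C:power}
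Suppose that
\begin{equation}\label{E:power}
\omega\cap B_\rho\subseteq\{x_n>c_0|x'|^\beta\}\cap B_\rho
\end{equation}
for some $\rho\in(0,1)$, $c_0>0$, and $\beta\in[1,1+s]$. Let
$$\varpi(r):=r^{\frac{1+s-\beta}{s\beta}}\quad\text{if }\beta<1+s,\qquad \varpi(r):=|\log r|^{-1/s}\quad\text{if }\beta=1+s.$$
Let $E$ be $s$-minimal in $\Omega$, with datum $\psi\le0$ near the origin. Then $M_E(r)\le C\varpi(r)$ for small $r$, where $C$ depends only on $n,s,\beta,c_0,\rho$.

If in addition $\beta>1$, equality holds in~\eqref{E:power}, and $\psi$ is as in Theorem~\ref{T:flat}, then $M_E(r)\ge\varpi(r)/C$ for small $r$. In this case, if $\beta=1+s$,
$$\lim_{r\searrow0}|\log r|\,M_E(r)^s=\frac{(1+s)\gamma}{2c_0\varsigma},$$
where $\varsigma$ is the measure of the unit sphere of $\R^{n-1}$ (so $\varsigma=2$ if $n=2$).
\end{corollary}

In particular, at a convex corner the bound is linear in $r$. We make no claim about the necessity of the condition $\kappa_0=+\infty$ at points where $\omega$ has density one, and we do not know whether the threshold $\ell_0$ is needed in~\eqref{E:two}.

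The proofs compare $E$ with the cylinders $\omega_\lambda\times\R$. Since these sets may be rough at the boundary, we use an iteration of De Giorgi type in place of a touching argument. Section~\ref{S2} develops this tool and proves Theorem~\ref{T:osc}, and Section~\ref{S3} is devoted to Theorem~\ref{T:iff}. Theorems~\ref{T:convex} and~\ref{T:ex} are proved in Section~\ref{S4}, and Theorem~\ref{T:flat} and Corollary~\ref{C:power} in Section~\ref{S5}.

\section{Proof of Theorem~\ref{T:osc}}\label{S2}

We use the variational sub- and supersolutions of~\cite{CRS}, with a volume term. Given $\mu\in\R$ and an open set $O\subseteq\R^N$, we call $U\subseteq\R^N$ a \emph{$\mu$-subsolution in $O$} if, for all bounded $A\subseteq U\cap O$,
$$ L(A,U^c)<+\infty\qquad\text{and}\qquad L(A,U^c)\le L(A,U\setminus A)+\mu|A|.$$
We call $V$ a \emph{$\mu$-supersolution in $O$} if $V^c$ is a $(-\mu)$-subsolution in $O$.

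Removing or adding a set $A$, one sees that an $s$-minimal set in $\Omega$ is a $0$-subsolution and a $0$-supersolution in $\Omega$. In the same way $\omega_\lambda$, which exists by the direct method, is a $\lambda$-subsolution in $\R^n$ and a $\lambda$-supersolution in $\omega$. These properties pass to cylinders. Let
$$a:=\int_\R(1+t^2)^{-\frac{n+1+s}2}\,dt.$$

\begin{lemma}\label{L:cyl}
The set $\omega_\lambda\times\R$ is an $a\lambda$-subsolution in $\R^{n+1}$ and an $a\lambda$-supersolution in $\Omega$.
\end{lemma}

\begin{proof}
It suffices to show that if $S$ is a $\mu$-subsolution in $O\subseteq\R^n$, then $F:=S\times\R$ is an $a\mu$-subsolution in $O\times\R$. Let $A\subseteq(S\cap O)\times\R$ be bounded, $w(x):=\int_\R\chi_A(x,t)\,dt$, and $A^\tau:=\{w>\tau\}$. Then
$$|A|=\int_0^{\sup w}|A^\tau|\,d\tau,\qquad L(A,F^c)=a\int_0^{\sup w}L(A^\tau,S^c)\,d\tau,$$
and the latter is finite because $L(A^0,S^c)$ is. For $x\ne y$,
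$$\iint_{\R^2}|\chi_A(x,t)-\chi_A(y,t')|\,K(x-y,t-t')\,dt\,dt'\ge \frac{a\,|w(x)-w(y)|}{|x-y|^{n+s}},$$
as one sees by moving the absolute value outside the integral. Integrating over $S\times S$ gives $L(A,F\setminus A)\ge a\int_0^{\sup w}L(A^\tau,S\setminus A^\tau)\,d\tau$. We conclude by integrating in $\tau$ the subsolution inequality for $A^\tau$.
\end{proof}

\begin{lemma}\label{L:comp}
Let $U$ be a $\mu$-subsolution and $V$ a $\nu$-supersolution in $O$, and let $D:=U\setminus V$. Then, for all bounded $A\subseteq D\cap O$,
$$\frac{\nu-\mu}2\,|A|+L(A,V\setminus U)\le L(A,D\setminus A).$$
\end{lemma}

\begin{proof}
The two assumptions read
\begin{align*}
L(A,U^c\cap V^c)+L(A,V\setminus U)&\le L(A,U\cap V)+L(A,D\setminus A)+\mu|A|,\\
L(A,U\cap V)+L(A,V\setminus U)&\le L(A,U^c\cap V^c)+L(A,D\setminus A)-\nu|A|.
\end{align*}
The left-hand sides are finite, so we may add and cancel.
\end{proof}

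Taking $A=\omega_\lambda\setminus\omega_{\lambda'}$, we find that $\omega_\lambda\subseteq\omega_{\lambda'}$ whenever $\lambda<\lambda'$, for any choice of the minimizers. Hence $\kappa(r)$ is independent of this choice, and $|\omega_\lambda\cap B_r|$ is zero for $\lambda<\kappa(r)$ and positive for $\lambda>\kappa(r)$. Also, $L(S,S^c)\ge c(\operatorname{diam}\omega)^{-s}|S|$ for $S\subseteq\omega$. Thus $\omega_\lambda$ is empty for small $\lambda$, and $\kappa(r)>0$.

The right-hand side in Lemma~\ref{L:comp} is quadratic in $D$, while the left-hand side is linear. This forces $D$ to vanish wherever it is small. We measure smallness by the scale invariant quantity
$$\T(D;p,r):=r^s\int_D\frac{dx}{(r+|x-p|)^{N+s}}\le C.$$

\begin{lemma}\label{L:core}
Let $\vartheta:=\frac{1-s}N$. There exists $C_0=C_0(N,s)$ with the following property. Let $D\subseteq\R^N$ and $\Lambda>0$, and suppose that
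$$\Lambda|A|\le L(A,D\setminus A)\qquad\text{for all }A\subseteq D\cap B_r(p).$$
If $\Lambda r^s\ge C_0\,\T(D;p,r)^\vartheta$, then $|D\cap B_{r/2}(p)|=0$.
\end{lemma}

\begin{proof}
We may assume $p=0$ and $r=1$. Let
$$\T:=\T(D;0,1),\qquad \rho_k:=\tfrac12+2^{-k-1},\qquad D_k:=D\cap B_{\rho_k},\qquad v_k:=|D_k|.$$
Fix $q:=\min\{2^{-N-2},2^{-1/\vartheta}\}$ and $b:=2^{N+s}\T/q$. It suffices to prove that $v_k\le bq^k$ for all $k$. This holds for $k=0,1$, since $v_0\le2^{N+s}\T$.

Assume it up to the index $k+1$, and let $\rho\in(\rho_{k+2},\rho_{k+1})$. Let $x\in B_\rho\subseteq B_{3/4}$. For $j<k$, the distance of $x$ from $D_j\setminus D_{j+1}$ is at least $2^{-j-3}$. Hence
$$\int_{D\setminus D_k}K(x-y)\,dy\le C\T+C\sum_{j<k}2^{j(N+s)}v_j\le C\T\le C\T^\vartheta\le\frac\Lambda2,$$
if $C_0$ is large. The hypothesis, used with $A=D\cap B_\rho$, then gives
$$\frac\Lambda2\,v_{k+2}\le L(D\cap B_\rho,\ D_k\setminus B_\rho).$$
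We integrate in $\rho$. The set of $\rho$ with $|x|<\rho\le|y|$ has length at most $|x-y|$, so
$$2^{-k-4}\Lambda\,v_{k+2}\le\iint_{D_k\times D_k}\frac{dx\,dy}{|x-y|^{N+s-1}}\le Cv_k^{1+\vartheta}.$$
In the last step we replaced $D_k$, in the inner integral, by the ball of the same measure centered at $x$. Therefore
$$v_{k+2}\le C\Lambda^{-1}b^\vartheta(2q^\vartheta)^k\,bq^k\le CC_0^{-1}\,bq^k\le bq^{k+2},$$
if $C_0$ is large.
\end{proof}

Since $\T\le C$, Lemmata~\ref{L:comp} and~\ref{L:core} give a comparison principle which requires no ordering of the exterior data.

\begin{corollary}\label{C:loc}
There exists $C_1=C_1(n,s)$ with the following property. Let $U$ be a $\mu$-subsolution and $V$ a $\nu$-supersolution in $O$. If $U\cap B_r(p)\subseteq O$ and $\nu-\mu\ge C_1r^{-s}$, then $U\cap B_{r/2}(p)\subseteq V$.
\end{corollary}

With $U=\R^n$, this shows that $B_{r/2}(p)\subseteq\omega_\lambda$ if $B_r(p)\subseteq\omega$ and $\lambda\ge C_1r^{-s}$. In particular, $\kappa$ takes finite values.

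\begin{proof}[Proof of Theorem~\ref{T:osc}]
Let $\lambda:=C_1h^{-s}/a$. If the constant in the definition of $h$ is large, then $h>2r$ and $\lambda<\kappa(r)$, so that $|\omega_\lambda\cap B_r|=0$.

Let $P=(0,t_0)$ with $t_0\ge\sup_{B_h}\psi+h$. Then $E\cap\BB_h(P)\subseteq\Omega$. By Lemma~\ref{L:cyl} and Corollary~\ref{C:loc}, $E\cap\BB_{h/2}(P)\subseteq\omega_\lambda\times\R$. Hence $E\cap\BB_{h/2}(P)\cap(B_r\times\R)$ is null. Countably many of these balls cover $B_r\times[\sup_{B_h}\psi+h,+\infty)$, which proves the bound on $M_E(r)$. The bound on $m_E(r)$ follows by considering the reflection of $E^c$ across $\{t=0\}$.
\end{proof}

\section{Proof of Theorem~\ref{T:iff}}\label{S3}

We first need a supply of subsolutions, and we obtain it from the nonlocal calibration of Cabr\'e~\cite{Cab} and Pagliari~\cite{Pag}. Let $f:\R^N\to\R$ be continuous with null level sets, let $K_\e(z):=K(z)\chi_{\{|z|>\e\}}$, and let
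$$h_\e(x):=\int_{\R^N}\sign(f(x)-f(y))\,K_\e(x-y)\,dy.$$
This is the truncated $s$-mean curvature of $\{f>f(x)\}$ at $x$. By antisymmetry, for every bounded set $A$,
\begin{equation}\label{E:cal}
\iint_{A\times A^c}\sign(f(x)-f(y))\,K_\e(x-y)\,dx\,dy=\int_Ah_\e(x)\,dx.
\end{equation}

\begin{lemma}\label{L:graph}
Let $g:\R^{N-1}\to\R$ be Lipschitz, let $U$ be its epigraph or its subgraph, and let
$$\I g(z):=\int_{\R^{N-1}}\frac{|g(z+y)+g(z-y)-2g(z)|}{|y|^{N+s}}\,dy.$$
Then $|\Hs_U(z,g(z))|\le\I g(z)$ whenever the right-hand side is finite. If $\I g\le\mu$ in an open set $O'$, then $U$ is a $\mu$-subsolution in $O'\times\R$.
\end{lemma}

\begin{proof}
By reflection, let $U=\{f>0\}$ with $f(z,t):=t-g(z)$. For $x=(z,t)$, we pair the points $x\pm(y,\tau)$ in the definition of $h_\e(x)$. The two signs cancel unless $\tau$ lies between $g(z+y)-g(z)$ and $g(z)-g(z-y)$. Hence $|h_\e(x)|\le\I g(z)$, and the first claim follows by dominated convergence.

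Now let $A\subseteq U\cap(O'\times\R)$ be bounded. Since $g$ is Lipschitz, $L(A,U^c)<+\infty$. In~\eqref{E:cal}, the sign equals $1$ for $y\in U^c$ and is at least $-1$ for $y\in U\setminus A$, while the right-hand side is at most $\mu|A|$. We conclude by letting $\e\searrow0$.
\end{proof}

In particular, half-spaces are $0$-subsolutions and $0$-supersolutions. We record two standard consequences. First, if $E$ is $s$-minimal in $\Omega$ with datum $\psi$, then
\begin{equation}\label{E:floor}
\psi\ge0\quad\Longrightarrow\quad E\supseteq\{t<0\}.
\end{equation}
Indeed, for $U:=\{t<-\e\}$, the set $A:=U\setminus E\subseteq\Omega$ is bounded, by Theorem~\ref{T:osc} with $B_r\supseteq\omega$. Lemma~\ref{L:comp} gives $L(A,E\setminus U)=0$, and so $|A|=0$.

Second, each $\psi\in C_0^\infty(\R^n)$ is the datum of some $s$-minimal set in $\Omega$. Indeed, $\{t<\psi\}$ has locally finite $s$-perimeter, so the direct method gives a minimizer $E_j$ in $\omega\times(-j,j)$ which agrees with $\{t<\psi\}$ elsewhere. Fix $j_0>\sup|\psi|$. For $j\ge j_0$, comparison with horizontal half-spaces, as above, shows that $E_j$ agrees with $\{t<\psi\}$ outside $\omega\times(-j_0,j_0)$. Hence $E_{j_0}$ is a minimizer for every $j\ge j_0$.

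The next lemma is the mechanism behind stickiness. If $E$ almost fills the cylinder at a scale smaller than $\kappa_0^{-1/s}$, then the attraction of the exterior datum makes it fill $\omega_\lambda\times\R$ completely near the origin.

\begin{lemma}\label{L:fill}
For each $\theta>0$ there exists $\e_0=\e_0(n,s,\theta)>0$ with the following property. Let $E\supseteq\{t<0\}$ be $s$-minimal in $\Omega$, and let $\rho>0$ satisfy
$$|B_\rho\setminus\omega|\ge\theta\rho^n,\qquad\kappa_0\rho^s<\e_0,\qquad\T(\Omega\setminus E;0,\rho)\le\e_0.$$
Then $M_E(r)\ge\rho/2$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $\lambda:=\e_0\rho^{-s}$, $F:=\omega_\lambda\times\R$, and $D:=F\setminus E\subseteq\Omega\setminus E$. The set $E\setminus F$ contains $(B_\rho\setminus\omega)\times(-\rho,0)$. Hence, by Lemmata~\ref{L:cyl} and~\ref{L:comp}, for all $A\subseteq D\cap\BB_\rho$,
$$\Big(\frac{\theta}{3^{n+1+s}}-\frac{a\e_0}2\Big)\rho^{-s}|A|\le L(A,E\setminus F)-\frac{a\lambda}2|A|\le L(A,D\setminus A).$$
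If $\e_0$ is small, Lemma~\ref{L:core} gives $F\cap\BB_{\rho/2}\subseteq E$. Since $\lambda>\kappa_0$, the set $\omega_\lambda$ has positive measure in every neighborhood of the origin, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iff}]
Letting $r\searrow0$ in Theorem~\ref{T:osc}, we obtain the upper bound in~\eqref{E:two}, for every $\ell>0$, and the regularity of the origin when $\kappa_0=+\infty$.

Suppose that $\kappa_0<+\infty$. By assumption, we can choose $\theta>0$, and then $\rho>0$, such that the first two conditions of Lemma~\ref{L:fill} hold. If the density bound holds at all scales, we take $\rho:=(\e_0/(2\kappa_0))^{1/s}$. It remains to produce a jump of size $\rho/2$.

Let $W:=\{t\ge(\ell_0|x|-\rho)_+\}$. The quantity $\T(W;0,\rho)$ is independent of $\rho$ and tends to zero as $\ell_0\to+\infty$. We fix $\ell_0=\ell_0(n,s,\theta)$ such that it is at most $\e_0$.

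Let $R$ be large, with $\omega\subseteq B_{R/2}$. Take a nonnegative $\ell_0$-Lipschitz function $\psi\in C^\infty_0(\R^n)$ which vanishes near the origin and satisfies $\psi(x)\ge\ell_0|x|-\rho$ in $B_R$. Let $E$ be $s$-minimal with this datum. By~\eqref{E:floor}, $E\supseteq\{t<0\}$.

Given a unit vector $e\in\R^n$, let $U:=\{t<\ell_0\,x\cdot e-\rho\}$, $D:=U\setminus E$, and $A:=D\cap\Omega$. Then
$$A\subseteq\omega\times[0,\ell_0\operatorname{diam}\omega],\qquad D\setminus A\subseteq\{|x|\ge R\},\qquad E\setminus U\supseteq B_{\rho/(2\ell_0)}\times(-\rho/2,0).$$
Thus, by Lemma~\ref{L:comp},
$$c'|A|\le L(A,E\setminus U)\le L(A,D\setminus A)\le CR^{-s}|A|,$$
with $c'>0$ independent of $R$ and $e$. For large $R$ this forces $|A|=0$. Letting $e$ range over a countable dense set, we get $\Omega\setminus E\subseteq W$. Lemma~\ref{L:fill} now gives $J(E)\ge\rho/2$.
\end{proof}

\section{Proofs of Theorems~\ref{T:convex} and~\ref{T:ex}}\label{S4}

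We denote by $\spt U$ the closed set of the points all of whose neighborhoods meet $U$ in positive measure. For $\mu=0$, the next lemma is the Euler--Lagrange inequality of~\cite[Theorem~5.1]{CRS}. We include a short proof, following the idea of~\cite{Cab}.

\begin{lemma}\label{L:touch}
Let $U$ be a $\mu$-subsolution in $O$. If $p\in O\cap\spt U$ lies on the boundary of a ball disjoint from $U$, then $\Hs_U(p)\le\mu$.
\end{lemma}

\begin{proof}
We may assume that $U\subseteq\spt U$. Passing to a smaller tangent ball $B_\varrho(q)$, we may also assume that $\overline{B_\varrho(q)}\cap\spt U=\{p\}$. The sets $A:=U\cap B_{\varrho+\delta}(q)$ have positive measure and shrink to $p$ as $\delta\searrow0$. Let $f(x):=|x-q|$. For $x\in A$ and almost every $y\notin A$,
$$\chi_{U^c}(y)-\chi_U(y)=\sign(f(x)-f(y))+2\chi_{U^c\cap\{f>f(x)\}}(y).$$
We multiply by $K_\e(x-y)$, integrate, use~\eqref{E:cal}, and let $\e\searrow0$. Note that $L(A,U\setminus A)$ is bounded by the $s$-perimeter of a ball. If $c_N$ denotes the $s$-mean curvature of the unit ball, we obtain
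$$\int_A\Big(-\frac{c_N}{f(x)^{s}}+2\int_{U^c\cap\{f>f(x)\}}K(x-y)\,dy\Big)dx=L(A,U^c)-L(A,U\setminus A)\le\mu|A|.$$
Thus the integrand is at most $\mu$ along a sequence of points tending to $p$. By Fatou's Lemma,
\[\Hs_U(p)=-\frac{c_N}{\varrho^{s}}+2\int_{U^c\setminus B_\varrho(q)}K(p-y)\,dy\le\mu.\qedhere\]
\end{proof}

\begin{lemma}\label{L:dini}
For every $\omega$ we have $d(r)\le C\mathcal D\,r^{1+s}$ and $\kappa_0\le C\mathcal D$.
\end{lemma}

\begin{proof}
The first claim holds because $d$ is nondecreasing. Suppose that $\mathcal D<+\infty$, and take $r_0:=c\,\mathcal D^{-1/s}$ such that $d(r)\le r/2$ for $r\le r_0$. Let $\zeta\in C_0^\infty(\{\frac12<|x'|<4\},[0,1])$ be equal to $1$ for $1\le|x'|\le2$, and set
$$g(x'):=\sum_{k\in\mathbb Z}d(2^{k+2})\,\zeta(2^{-k}x').$$
Then $g(0)=0$, and $g$ is Lipschitz because $d(r)\le r$. By scaling,
$$\I g\le\sup\I\zeta\,\sum_{k\in\mathbb Z}d(2^{k+2})\,2^{-k(1+s)}\le C\mathcal D.$$
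Let $y\in B_{r_0}\setminus\omega$ with $y_n>0$. Then $y_n\le|y|/2$, and so $|y|\le2|y'|$. Choosing $k$ with $2^k\le|y'|<2^{k+1}$, we find $y_n\le d(2^{k+2})\le g(y')$. This shows that $\{x_n>g(x')\}\cap B_{r_0}\subseteq\omega$. By Lemma~\ref{L:graph} and Corollary~\ref{C:loc}, $\{x_n>g(x')\}\cap B_{r_0/2}\subseteq\omega_\lambda$ for $\lambda:=C\mathcal D+C_1r_0^{-s}$. Hence $\kappa_0\le\lambda\le C\mathcal D$.
\end{proof}

To deal with small data we need a lemma of Hopf type. The idea of supporting a small barrier by means of a distant bump comes from~\cite{DSV17,DSV23}. Here the slope of the barrier grows slowly across the scales, until it exceeds any prescribed value.

\begin{lemma}\label{L:hopf}
Let $G\Subset\{t>0\}$ be a bounded set of positive measure, and let $\sigma(r)\to0$ as $r\searrow0$. For every $\e>0$ there exists $\rho_0=\rho_0(n,s,G,\sigma,\e)>0$ with the following property. If $d(r)\le r\sigma(r)$ for $r\in(0,1)$, and $E\supseteq G\cup\{t<0\}$ is $s$-minimal in $\Omega$, then
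$$\T\big(\{x_n>0\}\setminus E;0,\rho\big)\le\e\qquad\text{for all }\rho\le\rho_0.$$
\end{lemma}

\begin{proof}
Given $j\ge1$, we will find $\delta=\delta(n,s,G,\sigma,j)>0$ such that
\begin{equation}\label{E:slope}
\{|x|<\delta,\ t<jx_n-|x|\}\subseteq E.
\end{equation}
This suffices. Indeed, by~\eqref{E:slope}, the quantity to be estimated is at most $\T(\Gamma_j;0,1)+C(\rho/\delta)^s$, where $\Gamma_j$ is the cone $\{x_n>0,\ t\ge jx_n-|x|\}$, and $\T(\Gamma_j;0,1)\to0$ as $j\to+\infty$.

\emph{Step 1: the barrier.} For $\eta\in(0,\frac1{2j}]$ and $\delta>0$, let
$$f(x):=2j\,\big(1+|x|/\delta\big)^{-\eta}\,(x_n-\eta|x|).$$
We claim that if $\eta$ is small, depending only on $n,s,j$, then
\begin{equation}\label{E:neg}
\Hs_{\{t<f_+\}}(x,f(x))\le0\qquad\text{whenever }f(x)>0.
\end{equation}
Write $x=re$ with $|e|=1$, and let $\xi:=\delta/r$. Then $f(ry)/r=m\,g(y)$, where
$$m:=2j(1+r/\delta)^{-\eta}\in(0,2j],\qquad g(y):=\Big(\frac{\xi+1}{\xi+|y|}\Big)^\eta(y_n-\eta|y|).$$
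The ratio in parentheses lies between $1$ and $1/|y|$, so $|g(y)|\le2(1+|y|)$. As $\eta\searrow0$, we have $g\to y_n$ locally uniformly in $\R^n$ and in $C^2(\{\frac12\le|y|\le\frac32\})$, uniformly in $\xi>0$. It follows that $\I g(e)\to0$, uniformly in $\xi$ and $e$, and that $g\le-\frac12$ in $B_{1/4}(-e_n)$ for small $\eta$.

Hence $\{t<mg_+\}\setminus\{t<mg\}$ contains $B_{1/4}(-e_n)\times(-m/2,0)$, which lies within distance $Cj$ of $(e,mg(e))$. By Lemma~\ref{L:graph},
$$\Hs_{\{t<mg_+\}}(e,mg(e))\le m\,\I g(e)-c\,m\,j^{-n-1-s}.$$
This is negative for small $\eta$, and~\eqref{E:neg} follows by scaling. We fix such an $\eta$.

\emph{Step 2: truncation.} Choose $r_1\in(0,\frac14)$ such that $\sigma\le\eta$ in $(0,4r_1)$. Then $\{f>0\}\cap B_{4r_1}\subseteq\omega$. Let $\zeta\in C_0^\infty(B_{4r_1},[0,1])$ be equal to $1$ in $B_{2r_1}$, and let $v:=\zeta f_+$. In the rest of this proof, $C$ may depend on $j,\eta,r_1$, but not on $\delta$. We have $|D^kf(x)|\le C\delta^\eta|x|^{1-\eta-k}$ for $k=0,1,2$. In particular $v\le C\delta^\eta$, and we claim that
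\begin{equation}\label{E:small}
\Hs_{\{t<v\}}(x,v(x))\le C\delta^\eta\qquad\text{whenever }v(x)>0.
\end{equation}
If $|x|\le r_1$, by~\eqref{E:neg} the left-hand side is at most
$$2\int_{\{|y|>2r_1\}}\frac{f_+(y)}{|x-y|^{n+1+s}}\,dy\le C\delta^\eta.$$
If $|x|>r_1$, we use that $v\ge\zeta f$, with equality at $x$. By Lemma~\ref{L:graph}, the left-hand side is then at most $\I(\zeta f)(x)\le C\delta^\eta$.

\emph{Step 3: sliding.} Let $\delta\le r_1$ be so small that $v\le1$ and $G\subseteq\{t>\sup v\}$. Suppose that $\{t<v\}$ is not contained in $E$. Since $\spt E^c\subseteq\{t\ge0\}$, the function $v(x)-t$ attains a positive maximum $\tau$ over $\spt E^c$, at some point $P=(x,t)$. There $v(x)\ge\tau>0$. So $P\in\Omega\cap(B_1\times[0,1])$, and $v$ is smooth near $x$.

The set $E$ contains the disjoint sets $\{t<v-\tau\}$ and $G$. Lemma~\ref{L:touch}, applied to $E^c$, and~\eqref{E:small} give
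$$0\le\Hs_E(P)\le C\delta^\eta-2\int_GK(P-Y)\,dY.$$
The last integral is bounded below in terms of $n$, $s$, and $G$, so this is impossible for small $\delta$. Hence $\{t<v\}\subseteq E$. Finally, for $|x|<\delta$ we have $v(x)\ge j(x_n-\eta|x|)_+\ge jx_n-|x|$, which proves~\eqref{E:slope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:convex}]
If $\lambda>\kappa_0$, then $0\in\spt\omega_\lambda$, and Lemma~\ref{L:touch} gives $\Hs_\omega(0)\le\Hs_{\omega_\lambda}(0)\le\lambda$. This is the first inequality in~\eqref{E:chain}. The second one is Lemma~\ref{L:dini}.

For the third one, let $Z:=\{x_n>0\}\setminus\omega$, so that $\Hs_\omega(0)=2\int_Z|z|^{-n-s}\,dz$. Let $y\in Z$ with $|y|\le r$. The set $\{|z'-y'|<r,\ 0<z_n<2y_n\}\subseteq B_{3r}$ is symmetric about $y$. By convexity, $z$ and $2y-z$ cannot both belong to $\omega$, so at least half of this set lies in $Z$. Thus $r^{n-1}d(r)\le C|Z\cap B_{3r}|$, and
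$$\mathcal D\le C\int_0^{+\infty}\frac{|Z\cap B_{3r}|}{r^{n+1+s}}\,dr=C'\int_Z\frac{dz}{|z|^{n+s}}.$$
This proves~\eqref{E:chain}. The criterion for regularity and the upper bound on $J_\ell(\omega)$ follow from Theorems~\ref{T:iff} and~\ref{T:osc}.

For the lower bound we may assume that $\Hs_\omega(0)$ is finite. Dilations preserve Lipschitz constants, and multiply $J_\ell(\omega)$ and $\Hs_\omega(0)^{-1/s}$ by the same factor. So we may assume that $\Hs_\omega(0)=1$. Then $\kappa_0\le C$ and $d(r)\le Cr^{1+s}$.

Fix a nontrivial, nonnegative, $\ell$-Lipschitz function $\psi\in C_0^\infty(B_1(-2e_n))$ and a ball $G\Subset\{0<t<\psi(x)\}$, both independent of $\omega$. Let $E$ be $s$-minimal with datum $\psi$. By~\eqref{E:floor} and Lemma~\ref{L:hopf}, there exists $\rho=\rho(n,s,\ell)>0$ which satisfies all the conditions of Lemma~\ref{L:fill}, with $\theta=|B_1|/2$. Hence $J(E)\ge\rho/2$.
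\end{proof}

The example in Theorem~\ref{T:ex} has many small teeth. Their area is too small to make $\Hs_\omega(0)$ infinite, but they are so close to each other that $\omega_\lambda$ cannot reach the bottom of the gaps between them.

\begin{proof}[Proof of Theorem~\ref{T:ex}]
Let $r_k:=2^{-k}$, $\tau_k:=r_k^{1+s}$, and $Z_k:=[r_k,2r_k]\cap(k^2\tau_k\mathbb Z)$. Take $k_0\ge3$ such that $k^2\tau_k\le r_k/2$ for all $k\ge k_0$, and define
$$\varphi(z):=\sup_{k\ge k_0}\big(3\tau_k-\operatorname{dist}(z,Z_k)\big)_+,\qquad\omega:=\{|x_1|<1,\ \varphi(x_1)<x_2<1\}.$$
The function $\varphi$ is $1$-Lipschitz, $\varphi(0)=0$, and
$$0<\Hs_\omega(0)\le C+2\int_{-1}^1\frac{\varphi(z)}{|z|^{2+s}}\,dz\le C+C\sum_{k\ge k_0}\frac{r_k}{k^2\tau_k}\cdot\frac{\tau_k^2}{r_k^{2+s}}=C+C\sum_{k\ge k_0}\frac1{k^2}<+\infty.$$
By Theorem~\ref{T:osc}, it remains to show that $\kappa_0=+\infty$. Suppose instead that there exists $\lambda>\kappa_0$.

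Let $Q_k$ be the disk of radius $r_k^{1-s}/8$ whose highest point is $(3r_k/2,\tau_k)$. For large $k$, the cap $Q_k\cap\{x_2>0\}$ is contained in $[r_k,2r_k]\times[0,\tau_k]$ and has area at least $cr_k\tau_k=cr_k^{2+s}$. We claim that $|Q_k\cap\omega_\lambda|=0$ for large $k$.

If not, we raise a vertical translate of $Q_k$ from below until it first touches $\spt\omega_\lambda$, at a point $p\in[r_k,2r_k]\times[0,\tau_k]$. Take $z\in Z_k$ with $|z-p_1|\le k^2\tau_k$. The triangle $\{\tau_k<y_2<3\tau_k-|y_1-z|\}$ is disjoint from $\omega$ and from the touching disk. It has area $4\tau_k^2$ and lies within distance $Ck^2\tau_k$ of $p$. By Lemma~\ref{L:touch},
$$\lambda\ge\Hs_{\omega_\lambda}(p)\ge-C\,r_k^{-s(1-s)}+c\,k^{-4-2s}\,r_k^{-s(1+s)}.$$
This is false for large $k$, and the claim is proved.

Each of these infinitely many caps contributes at least a fixed positive amount to $\Hs_{\omega_\lambda}(0)=2\int_{\{y_2>0\}\setminus\omega_\lambda}|y|^{-2-s}\,dy$, which is therefore infinite. Since $0\in\spt\omega_\lambda$, this contradicts Lemma~\ref{L:touch}.
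\end{proof}

\section{Proofs of Theorem~\ref{T:flat} and Corollary~\ref{C:power}}\label{S5}

The constant $\gamma$ arises as follows. Seen from the point at height $h$ above the origin, the exterior datum looks like a quarter of the space, and its attraction is about $a\gamma h^{-s}$. This balances the curvature $a\lambda$ of the cylinder $\omega_\lambda\times\R$ when $\lambda=\gamma h^{-s}$. Lemma~\ref{L:core} turns any imbalance into an inclusion.

\begin{proof}[Proof of Theorem~\ref{T:flat}]
By~\eqref{E:floor} and the assumption on $\psi$, we have $E\supseteq G\cup\{t<0\}$ for some $G$ as in Lemma~\ref{L:hopf}. If $\omega$ is flat at the origin, then $d(r)=o(r)$, and $\omega/h\to\{x_n>0\}$ in $L^1_{\rm loc}$ as $h\searrow0$. Therefore Lemma~\ref{L:hopf} gives
\begin{equation}\label{E:T1}
\lim_{h\searrow0}\T(\Omega\setminus E;0,h)=0.
\end{equation}
The first claim in (i) now follows from Lemma~\ref{L:fill}, used with a small $\rho$.

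If $\mathcal D<+\infty$, we replace $\omega$ by $\omega\cap\{x_n>0\}$. This does not change $d$. By Lemma~\ref{L:dini}, the new domain is flat at the origin and has finite $\kappa_0$. The set $E$ is $s$-minimal in the new cylinder, and Lemmata~\ref{L:fill} and~\ref{L:hopf} do not require $E$ to be a subgraph outside the cylinder. So the same argument applies, and (i) is proved.

We turn to (ii). By Corollary~\ref{C:loc}, applied to a half-space,
\begin{equation}\label{E:half}
\{x_n>d(\rho)\}\cap B_{\rho/2}\subseteq\omega_\lambda\qquad\text{whenever }\lambda\ge C_1\rho^{-s}.
\end{equation}
Using this with $\rho=jr$, where $j$ is fixed but arbitrarily large, we find that
\begin{equation}\label{E:sub}
\lim_{r\searrow0}r^s\kappa(r)=0.
\end{equation}
Fix a positive number $\mu\ne\gamma$. For $h>0$, let
$$\lambda:=\mu h^{-s},\qquad F_h:=\omega_\lambda\times\R,\qquad P_h:=(0,h).$$
Using~\eqref{E:half} with $\rho=jh$, we see in the same way that $(\omega\setminus\omega_\lambda)/h\to\varnothing$ in $L^1_{\rm loc}$. Hence
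\begin{equation}\label{E:T2}
\lim_{h\searrow0}\T(\Omega\setminus F_h;0,h)=0.
\end{equation}

We claim that there exist $\delta\in(0,\frac12)$ and $h_0>0$ such that, for all $h\le h_0$,
\begin{equation}\label{E:incl}
\begin{split}
F_h\cap\BB_{\delta h/2}(P_h)\subseteq E\quad&\text{ if }\mu<\gamma,\\
E\cap\BB_{\delta h/2}(P_h)\subseteq F_h\quad&\text{ if }\mu>\gamma.
\end{split}
\end{equation}
Since $\psi=0$ near the origin, the sets $(E\setminus\Omega)/h$ are disjoint from $\BB_1(P_1)$ for small $h$, and they converge in $L^1_{\rm loc}$ to $Q:=\{x_n<0,\ t<0\}$. By a reflection and a rotation,
$$2\int_QK(P_1-Y)\,dY=\int_{\{t<0\}}K(P_1-Y)\,dY=\int_{\{y_n>1\}\times\R}K(Y)\,dY=a\gamma.$$
Consequently, if $\delta$ and then $h$ are small, every $A\subseteq\BB_{\delta h}(P_h)$ satisfies
\begin{equation}\label{E:force}
\Big|L(A,E\setminus\Omega)-\frac{a\gamma}{2h^s}|A|\Big|\le\Lambda|A|,\qquad\text{where }\Lambda:=\frac{a|\mu-\gamma|}{4h^s}.
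\end{equation}
If $\mu<\gamma$, let $D:=F_h\setminus E$. Lemma~\ref{L:comp}, with $U=F_h$ and $V=E$, gives for $A\subseteq D\cap\BB_{\delta h}(P_h)$
$$L(A,E\setminus\Omega)-\frac{a\mu}{2h^s}|A|\le L(A,D\setminus A).$$
If $\mu>\gamma$, let $D:=(E\setminus F_h)\cap\Omega$. Lemma~\ref{L:comp}, with $U=E$ and $V=F_h$, gives for $A\subseteq D\cap\BB_{\delta h}(P_h)$
$$\frac{a\mu}{2h^s}|A|\le L(A,D\setminus A)+L(A,E\setminus\Omega).$$
In both cases~\eqref{E:force} yields $\Lambda|A|\le L(A,D\setminus A)$. The number $\Lambda(\delta h)^s$ is positive and independent of $h$. On the other hand, $\T(D;P_h,\delta h)\le C_\delta\,\T(D;0,h)\to0$, by~\eqref{E:T1} or~\eqref{E:T2}. Hence Lemma~\ref{L:core} applies for small $h$ and proves~\eqref{E:incl}.

Now take $0<\mu'<\mu<\gamma$ and $h:=(\mu'/\kappa(r))^{1/s}$. For small $r$ we have $h\le h_0$, because $\kappa_0=+\infty$, and $r<\delta h/2$, by~\eqref{E:sub}. Moreover $\lambda>\kappa(r)$, so $|\omega_\lambda\cap B_r|>0$. Then~\eqref{E:incl} gives $M_E(r)\ge h$, that is, $\kappa(r)M_E(r)^s\ge\mu'$.

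Finally, take $\gamma<\mu<\mu'$ and $h_r:=(\mu'/\kappa(r))^{1/s}$. For small $r$ and all $h\in[h_r,h_0]$, we have $r<\delta h/2$ and $\lambda<\kappa(r)$. By~\eqref{E:incl}, the set $E\cap(B_r\times[h_r,h_0])$ is null. Theorem~\ref{T:osc} shows that $M_E(r)\le h_0$ for small $r$. Hence $M_E(r)\le h_r$, that is, $\kappa(r)M_E(r)^s\le\mu'$. Since in both cases $\mu'$ can be taken arbitrarily close to $\gamma$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:power}]
Here constants may also depend on $\beta$, $c_0$, and $\rho$. Let $r$ be small and $w:=(r/c_0)^{1/\beta}$. We estimate $\kappa(r)$ from both sides.

Let $\lambda>\kappa(r)$, and let $p$ minimize $x_n$ over $\spt\omega_\lambda\cap\overline{B_{\rho/2}}$. By~\eqref{E:power}, $0\le p_n\le r$ and $|p'|\le w$. So $p\in B_{\rho/4}$, and a small ball touches $\omega_\lambda$ from below at $p$. We apply Lemma~\ref{L:touch} and compare $\omega_\lambda$ with the half-space $\{y_n>p_n\}$, to find that
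$$\lambda\ge\Hs_{\omega_\lambda}(p)\ge2\int_{B_{\rho/2}\cap\{r<y_n<c_0|y'|^\beta\}}\frac{dy}{|y-p|^{n+s}}-C.$$
Given $j\ge2$ and a small $\rho_1>0$, we restrict the integral to $jw<|y'|<\rho_1$. Letting $\lambda\searrow\kappa(r)$, we get
\begin{equation}\label{E:low}
\kappa(r)\ge\frac{2c_0\varsigma\,(1-j^{-\beta})}{\big((1+1/j)^2+c_0^2\rho_1^{2\beta-2}\big)^{\frac{n+s}2}}\int_{jw}^{\rho_1}\tau^{\beta-2-s}\,d\tau-C.
\end{equation}
In particular $\kappa(r)\ge c\,\varpi(r)^{-s}$ for small $r$. Since $r\le\varpi(r)$ for small $r$, Theorem~\ref{T:osc} gives $M_E(r)\le C\varpi(r)$.

Suppose now that $\beta>1$ and that equality holds in~\eqref{E:power}, so that $\omega$ is flat at the origin. Let $g(x'):=c_0(|x'|^2+w^2/4)^{\beta/2}$. Then $g(x')\ge c_0|x'|^\beta$ and $g(0)<r$. By the convexity of $g$ and the concavity of $\tau\mapsto\tau^{\beta/2}$,
$$0\le g(x'+y')+g(x'-y')-2g(x')\le2c_0\min\big\{|y'|^\beta,\ (w/2)^{\beta-2}|y'|^2\big\}.$$
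Let $\zeta\in C_0^\infty(\R^{n-1})$ be equal to $1$ for $|x'|\le2$. Then, for $|x'|<1$,
$$\I(\zeta g)(x')\le2c_0\varsigma\int_w^1\tau^{\beta-2-s}\,d\tau+Cw^{\beta-1-s}+C.$$
We apply Lemma~\ref{L:graph} and Corollary~\ref{C:loc} to the epigraph of $\zeta g$ in $B_\rho$. Since this epigraph meets $B_r$, we conclude that
\begin{equation}\label{E:up}
\kappa(r)\le2c_0\varsigma\int_w^1\tau^{\beta-2-s}\,d\tau+Cw^{\beta-1-s}+C\le C\,\varpi(r)^{-s}.
\end{equation}
Theorem~\ref{T:flat}(ii) then gives $M_E(r)\ge\varpi(r)/C$ for small $r$.

If $\beta=1+s$, we divide~\eqref{E:low} and~\eqref{E:up} by $|\log r|$. Letting $r\searrow0$, and then $j\to+\infty$ and $\rho_1\searrow0$, we obtain $\kappa(r)/|\log r|\to2c_0\varsigma/(1+s)$. The last claim follows from Theorem~\ref{T:flat}(ii).
\end{proof}

\end{document}
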